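\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{them}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sseq}{\mathsf{Sseq}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Tw}{\mathsf{TwArr}}
\newcommand{\B}{\mathsf{Bar}}
\newcommand{\Cobar}{\mathsf{Cobar}}
\newcommand{\Tot}{\operatorname{\mathsf{Tot}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\mathrm{id}}

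\begin{document}

\title{Poincar\'e/Koszul Duality via the Adams Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Amabel's Poincar\'e/Koszul duality theorem for operads in spectra. With no connectivity assumptions, we identify the fiber of the Koszul duality arrow with the limit of factorization homology along the Adams tower of the right module. The theorem then follows from an elementary connectivity estimate, and holds under weaker hypotheses on both the module and the ambient $\infty$-category.
\end{abstract}

\tableofcontents

\section{Introduction}
This note concerns the Koszul duality arrow
\[\kappa_M\colon\int_MA\longrightarrow\int^{\B_\cO M}\B_\cO A\]
attached to an operad $\cO$ in spectra, a right $\cO$-module $M$, and an $\cO$-algebra $A$ in a stable $\infty$-category $\cV$. Its source, \emph{factorization homology}, is the realization of a two-sided bar complex. Its target, \emph{factorization cohomology}, is the totalization of a two-sided cobar complex. Ayala and Francis proposed such an arrow in \cite[Rmk.~3.3.4]{zero}, as an operadic form of their Poincar\'e/Koszul duality \cite{PKD}. Amabel \cite{Amabel} constructed it, and proved that it is an equivalence under connectivity assumptions.

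We will prove that theorem, for the same arrow, in the following form.

\begin{them}[Main Theorem]
Suppose that $\cV$ has a left complete t-structure compatible with its tensor product. Let $\cO$ be a $(-1)$-connected, reduced, nonunital operad in $\Sp$, and $A$ a $0$-connected $\cO$-algebra in $\cV$. Then $\kappa_M$ is an equivalence for every right $\cO$-module $M$ in $\Sp$ that is uniformly bounded below. More generally, it is an equivalence whenever there is an integer $d$ such that $M(k)$ is $(d-k)$-connective for all $k$.
\end{them}

\noindent We obtain this as Corollary \ref{main}. The original statement \cite[Cor.~6.6]{Amabel} treats uniformly bounded below modules, and assumes in addition that $\cV_{\geq0}$ is closed under countable products.

The proof in \cite{Amabel} filters $M$ by arity, as does Ching's earlier proof of the analogue for left modules \cite[Prop.~6.1]{Ching}. The layers are trivial modules, for which $\kappa$ is an equivalence. For algebras one must then show that the filtration converges on both sides. This involves moving an inverse limit past a geometric realization, estimating the connectivity of $\B\cO$, $\B_\cO M$ and $\B_\cO A$, and comparing sums with products in each degree of both complexes.

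We keep from \cite{Ching} and \cite{Amabel} the idea of reducing to trivial modules by exactness in $M$, but we choose a filtration that makes those steps unnecessary. Let $IM$ be the fiber of the universal map from $M$ to a trivial module, and consider the tower
\[\cdots\longrightarrow I^2M\longrightarrow IM\longrightarrow M.\]
Its layers are trivial modules, so the fiber of $\kappa$ is constant along it. By a triangle identity, its maps become null in each degree of the cobar complex, so factorization cohomology vanishes in the limit. Hence
\begin{equation}\label{formula}
\fib(\kappa_M)\simeq\lim_n\int_{I^nM}A
\end{equation}
for \emph{all} $M$ and $A$. The right-hand side involves no coalgebras and no totalization. Under the hypotheses of the theorem its $n$th term is $(d+n)$-connective, and so the limit is zero.

The tower is an instance of the canonical Adams tower, whose use in studying completions is classical; see Bousfield \cite[\S5]{Bousfield} and Mathew, Naumann and Noel \cite{MNN}. Harper and Hess \cite{HH} and Kuhn and Pereira \cite{KP} study algebras by applying $(-)\circ_\cO A$ to the arity filtration of $\cO$. For $M=\cO$ and $\cV=\Sp$, the theorem corresponds to the completion theorem of Ching and Harper \cite{CH}. For a different category of coalgebras, Heuts \cite[Thm.~2.1]{Heuts} describes the unit of Koszul duality with no connectivity assumptions, again in terms of the arity filtration.

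In \S\ref{background} we recall the bar construction. Its existence, Theorem \ref{bar}, is the only result about Koszul duality that we quote. In \S\ref{tower} we study the tower. In \S\ref{fact} we recall the arrow $\kappa$ and check it on trivial modules. Formula (\ref{formula}) and the main theorem are proven in \S\ref{proof}.

\subsection{Notation}
\begin{itemize}
\item $\cV$ is a stable, presentable, symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. It is tensored over the $\infty$-category $\Sp$ of spectra.
\item Given a t-structure, objects of $\cV_{\geq n}$ are called \emph{$n$-connective}, or \emph{$(n-1)$-connected}. The t-structure is \emph{compatible} with the tensor product if $\cV_{\geq0}$ contains the unit and is closed under $\otimes$. Left completeness is used only through the equivalences $V\simeq\lim_m\tau_{\leq m}V$.
\item The symbol $\circ$ is reserved for the composition product, whose unit is $\one$. Composition of maps is written as juxtaposition.
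\end{itemize}

\section{Background on Operads}\label{background}
Everything in this section is standard. Let $\Sseq$ be the $\infty$-category of symmetric sequences of spectra, with the composition product. It acts on $\cV$ by
\begin{equation}\label{action}
S\circ V=\bigoplus_{k\geq0}S(k)\otimes_{\Sigma_k}V^{\otimes k}.
\end{equation}
If $R(0)=0$, the composition product is a sum over the partitions $\pi$ of $\{1,\dots,k\}$ into nonempty blocks,
\begin{equation}\label{product}
(S\circ R)(k)=\bigoplus_\pi S(\pi)\otimes\bigotimes_{b\in\pi}R(b).
\end{equation}
The product and the action preserve all colimits in the first variable and geometric realizations in the second.

An \emph{operad} is a monoid in $\Sseq$. Its \emph{right modules} are taken in $\Sseq$, and its \emph{algebras} are its left modules in $\cV$. Cooperads, right comodules and coalgebras are defined dually, using the same product and action. Thus coalgebras are ind-nilpotent with divided powers, as in \cite{Amabel}.

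Throughout, $\cO$ is a reduced, nonunital operad: the unit $\one\to\cO$ is an equivalence in arities $0$ and $1$. Since $(-)\circ\cO$ preserves colimits, the $\infty$-category $\RMod_\cO$ of right modules is stable, and its forgetful functor to $\Sseq$ is exact. Restriction along the unique augmentation $\ep\colon\cO\to\one$ defines the \emph{trivial} module and algebra functors $\ep^*$. Their left adjoints are
\[\ep_!M=M\circ_\cO\one=|M\circ\cO^{\circ\bullet}|,\qquad \ep_!A=\one\circ_\cO A=|\cO^{\circ\bullet}\circ A|.\]
On underlying objects, the unit of either adjunction is the inclusion of the $0$-simplices.

\subsection{Bar Construction}
The arrow $\kappa$ is defined by means of twisted arrows, so we describe the bar construction in those terms. The objects of $\Tw(\cD)$ are the arrows $(x\to y)$ of $\cD$. Source and target give a right fibration $\Tw(\cD)\to\cD\times\cD^{\mathrm{op}}$ classified by the mapping space functor \cite[\S5.2.1]{HA}. The $\infty$-category $\Tw(\Sseq)$ is monoidal and acts on $\Tw(\cV)$. A monoid in it has an operad as source and a cooperad as target. A module over such a monoid has a module as source and a comodule as target. These projections are again right fibrations. A monoid or module is \emph{universal} if it is terminal among those with the same source.

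The twisted arrows with a fixed target $y$ form the slice $\cD_{/y}$, compatibly with products. Hence the augmentation is a monoid $E=(\cO\to\one)$, and a right $E$-module with source $M$ and target $V$ is the same thing as a map of $\cO$-modules $M\to\ep^*V$. The same holds for left modules and for bimodules. For any monoid $Q=(\cO\to\cP)$, lifting the counit $\eta\colon\cP\to\one$ along the right fibration gives a map of monoids $E\to Q$. Restricting a $Q$-module $X=(M\to W)$ to $E$ therefore gives a map of $\cO$-modules
\[u_X\colon M\longrightarrow\ep^*W.\]

\begin{thm}[Lurie; Brantner--Campos--Nuiten]\label{bar}
\leavevmode
\begin{enumerate}
\item There is a universal monoid $Q=(\cO\to\B\cO)$. Viewed as an $E$-bimodule, it is a map from $\cO$ to a trivial $\cO$-bimodule whose adjoint $\one\circ_\cO\cO\circ_\cO\one\to\B\cO$ is an equivalence.
\item Every right $\cO$-module $M$ is the source of a universal right $Q$-module $(M\to\B_\cO M)$. Every $\cO$-algebra $A$ is the source of a universal left $Q$-module $(A\to\B_\cO A)$.
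\end{enumerate}
\end{thm}

\noindent Part (1) is \cite[Thm.~5.2.2.17]{HA} and its proof, applied as usual to symmetric sequences over $\one$; see \cite[\S\S2.3--2.4]{DH} for an exposition. For the extension to modules see \cite[\S3.4]{BCN}. These are the objects used to define the arrow in \cite[\S5.1]{Amabel}.

From now on $Q$ is the universal monoid and $\cP=\B\cO$. It is well known that the underlying object of $\B_\cO M$ is $\ep_!M$. We need to know which map gives this identification, so we include the argument. The next two lemmas hold for algebras as well, with the same proofs.

\begin{lem}\label{induction}
Restriction from right $Q$-modules to right $E$-modules has a left adjoint. It sends $Z=(M\to V)$ to a module $Z\circ_EQ=(M\to V\circ\cP)$ whose target is the cofree comodule. The unit $Z\to Z\circ_EQ$ lies over $\id_M$ and $V\circ\eta$.
\end{lem}
\begin{proof}
The simplicial $Q$-module $Z\circ E^{\circ\bullet}\circ Q$ has constant target $V\circ\cP$. Its source $M\circ\cO^{\circ\bullet}\circ\cO$ is split in $\Sseq$, with realization $M$. It is therefore split in the slice over $V\circ\cP$, and hence in $\Tw(\Sseq)$. So it has a realization $Z\circ_EQ$ in $Q$-modules, with the stated source and target. The map $Z\circ E^{\circ\bullet}\circ E\to Z\circ E^{\circ\bullet}\circ Q$ gives the unit, since by freeness it induces
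\[\Map_Q(Z\circ_EQ,X)\simeq\Tot\Map_E(Z\circ E^{\circ\bullet}\circ E,X)\simeq\Map_E(Z,X).\qedhere\]
\end{proof}

\begin{lem}\label{recognition}
A right $Q$-module $X=(M\to W)$ is universal if and only if the adjoint $\ep_!M\to W$ of $u_X$ is an equivalence. In particular, the underlying object of $\B_\cO M$ is $\ep_!M$, naturally in $M$.
\end{lem}
\begin{proof}
The adjunction of Lemma \ref{induction} does not change sources, and right adjoints preserve terminal objects. So a universal $X$ is also terminal among $E$-modules with source $M$. This says that $u_X$ is initial among maps $M\to\ep^*V$, that is, $\ep_!M\simeq W$. For an arbitrary $X$, it follows that the adjoint of $u_X$ underlies the comodule map $\B_\cO M\to W$ classifying $X$. This gives the converse.
\end{proof}

\section{Adams Filtration on Right Modules}\label{tower}
In this section we define the tower and prove its two properties: $\ep_!$ kills its maps, and its terms become increasingly connective.

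\begin{defn}
For a right $\cO$-module $M$, define $IM$ by the fiber sequence
\begin{equation}\label{sequence}
IM\longrightarrow M\longrightarrow\ep^*\ep_!M
\end{equation}
in $\RMod_\cO$, where the second map is the unit. Iterating gives the \emph{Adams tower} $\cdots\to I^2M\to IM\to M$.
\end{defn}

\begin{lem}\label{null}
The map $\ep_!IM\to\ep_!M$ is null for every $M$.
\end{lem}
\begin{proof}
Its composite with $\ep_!M\to\ep_!\ep^*\ep_!M$ is null by (\ref{sequence}). The latter map has a retraction, by the triangle identity.
\end{proof}

Call $M$ \emph{$d$-bounded} if $M(k)$ is $(d-k)$-connective for all $k\geq0$. A uniformly bounded below module is $d$-bounded for some $d$.

\begin{lem}\label{gain}
If $\cO$ is $(-1)$-connected and $M$ is $d$-bounded, then $IM$ is $(d+1)$-bounded.
\end{lem}
\begin{proof}
The degeneracies map the constant simplicial symmetric sequence on $M$ to $M\circ\cO^{\circ\bullet}$. Let $N_\bullet$ be the cofiber. Then $N_0=0$ and $|N_\bullet|\simeq\Sigma IM$.

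Apply (\ref{product}) with $S=M$ and $R=\cO^{\circ p}$. The map from $M(k)$ is the inclusion of the summand indexed by the partition into singletons. Every other partition has at most $k-1$ blocks, and $R$ is $0$-connective in each arity. So $N_p(k)$ is $(d-k+1)$-connective for all $p$. It follows that $|N_\bullet(k)|$ is $(d-k+1)$-connective, and that its homotopy group in degree $d-k+1$ is a quotient of $\pi_{d-k+1}N_0(k)=0$. Thus $\Sigma IM(k)$ is $(d-k+2)$-connective.
\end{proof}

\section{Factorization Homology and Cohomology}\label{fact}
\begin{defn}
For a right $\cO$-module $M$ and an $\cO$-algebra $A$, and for a right $\cP$-comodule $W$ and a $\cP$-coalgebra $C$, the two-sided bar and cobar complexes define objects of $\cV$,
\[\int_MA=|M\circ\cO^{\circ\bullet}\circ A|,\qquad\int^WC=\Tot(W\circ\cP^{\circ\bullet}\circ C).\]
\end{defn}

For the rest of the note, fix an $\cO$-algebra $A$. Write $C=\B_\cO A$, and let $Y=(A\to C)$ be the universal left $Q$-module.

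\subsection{Koszul Duality Arrow}
We recall the construction of \cite[\S5.1]{Amabel}. A simplicial object of $\Tw(\cV)$ with source $U_\bullet$ and target $V^\bullet$ is a point of
\[\lim_{[p]\in\Delta}\Map(U_p,V^p)\simeq\lim_{([p],[q])\in\Delta\times\Delta}\Map(U_p,V^q)\simeq\Map(|U_\bullet|,\Tot V^\bullet),\]
where the first equivalence holds because $\Delta^{\mathrm{op}}$ is sifted. The resulting arrow is its geometric realization in $\Tw(\cV)$. For a right $Q$-module $X=(M\to W)$, the bar complex $X\circ Q^{\circ\bullet}\circ Y$ thus gives an arrow
\[\kappa(X)\colon\int_MA\longrightarrow\int^WC.\]

\begin{defn}
The \emph{Koszul duality arrow} $\kappa_M$ is $\kappa(X)$ for the universal module $X=(M\to\B_\cO M)$.
\end{defn}

By universality, the $Q$-modules over $(M,W)$ form the space $\Map(\B_\cO M,W)$ of comodule maps. The construction $X\mapsto\kappa(X)$ is natural in $M$ and $W$, so by the Yoneda lemma $\kappa_M$ is natural in $M$.

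\subsection{Trivial Modules}
The following calculation is the step that our proof shares with \cite{Ching} and \cite{Amabel}.

\begin{prop}\label{trivial}
For every symmetric sequence $S$, the arrow $\kappa_{\ep^*S}$ is an equivalence.
\end{prop}
\begin{proof}
Let $Z$ be the right $E$-module given by the identity of $\ep^*S$, and put
\[X=Z\circ_EQ=(\ep^*S\to S\circ\cP).\]
Since $S\circ(-)$ preserves realizations, the adjoint of $u_X$ is obtained by applying $S\circ(-)$ to the equivalence $\one\circ_\cO\cO\circ_\cO\one\to\cP$ of Theorem \ref{bar}. So $X$ is universal by Lemma \ref{recognition}. Consider the maps
\begin{equation}\label{composite}
\int_{\ep^*S}A\xrightarrow{\ \kappa(X)\ }\int^{S\circ\cP}C\xrightarrow{\ \mathrm{pr}\ }S\circ\cP\circ C\xrightarrow{\ S\circ\eta\circ C\ }S\circ C,
\end{equation}
where $\mathrm{pr}$ is the projection to cosimplicial degree $0$.

The cobar complex $(S\circ\cP)\circ\cP^{\circ\bullet}\circ C$ is split, with coaugmentation $S\circ C\to S\circ\cP\circ C$ induced by the coaction on $C$. So this coaugmentation gives an equivalence from $S\circ C$ to the totalization. By counitality, the composite of the last two maps in (\ref{composite}) is its inverse.

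It remains to see that the full composite (\ref{composite}) is an equivalence. The simplicial map
\[Z\circ E^{\circ\bullet}\circ Y\longrightarrow X\circ Q^{\circ\bullet}\circ Y\]
is the identity on sources. On targets it applies $\eta$ to every copy of $\cP$, so on totalizations it induces the composite of the last two maps in (\ref{composite}). Hence the full composite is the realization of $Z\circ E^{\circ\bullet}\circ Y$. This is the map
\[|S\circ\cO^{\circ\bullet}\circ A|\simeq S\circ\ep_!A\longrightarrow S\circ C\]
induced by the adjoint of $u_Y$. It is an equivalence by Lemma \ref{recognition} for algebras.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}
We first compute the fiber of the Koszul duality arrow. This step does not use a t-structure.

\begin{thm}\label{fiber}
For every reduced, nonunital operad $\cO$ in $\Sp$, every $\cO$-algebra $A$ in $\cV$, and every right $\cO$-module $M$, there is a fiber sequence
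\[\lim_n\int_{I^nM}A\longrightarrow\int_MA\xrightarrow{\ \kappa_M\ }\int^{\B_\cO M}\B_\cO A.\]
\end{thm}
\begin{proof}
Write $\kappa$ as a natural transformation $F\to\Tot G^\bullet$ of functors $\RMod_\cO\to\cV$, and let $D$ be its fiber. Here $F(M)=|M\circ\cO^{\circ\bullet}\circ A|$ and, by Lemma \ref{recognition},
\[G^q(M)\simeq(\ep_!M)\circ\cP^{\circ q}\circ C.\]
Since $\ep_!$ is exact and $\circ$ is exact in its first variable, the functors $F$ and $G^q$ are exact. Hence so is $D$. By Proposition \ref{trivial}, $D$ vanishes on the third term of (\ref{sequence}). Therefore all maps in the tower $\{D(I^nM)\}_n$ are equivalences.

By Lemma \ref{null}, for each $q$ all maps in the tower $\{G^q(I^nM)\}_n$ are null. A tower of null maps has limit zero, by the Milnor sequence for maps into it. Since limits commute with limits,
\[\lim_n\Tot G^\bullet(I^nM)\simeq\Tot\lim_nG^\bullet(I^nM)\simeq0.\]
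We conclude that $D(M)\simeq\lim_nD(I^nM)\simeq\lim_nF(I^nM)$.
\end{proof}

\begin{cor}\label{main}
Let $\cV$ have a left complete t-structure compatible with its tensor product. Suppose that $\cO$ is $(-1)$-connected, that $A$ is $0$-connected, and that $M$ is $d$-bounded for some $d$; for example, $M$ may be uniformly bounded below. Then $\kappa_M$ is an equivalence.
\end{cor}
\begin{proof}
By (\ref{action}) and induction on $p$, each $U_p=\cO^{\circ p}\circ A$ is $1$-connective. By Lemma \ref{gain}, $(I^nM)(k)$ is $(d+n-k)$-connective. Colimits preserve connectivity, so
\[(I^nM)\circ\cO^{\circ p}\circ A=\bigoplus_k(I^nM)(k)\otimes_{\Sigma_k}U_p^{\otimes k}\]
is $(d+n)$-connective, and so is the realization $F_n=\int_{I^nM}A$. For fixed $m$, the tower $\{\tau_{\leq m}F_n\}_n$ is thus eventually zero. Theorem \ref{fiber} and left completeness now give
\[\fib(\kappa_M)\simeq\lim_nF_n\simeq\lim_n\lim_m\tau_{\leq m}F_n\simeq\lim_m\lim_n\tau_{\leq m}F_n\simeq0.\qedhere\]
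\end{proof}

\begin{ex}
For $M=\cO$ we have $\int_\cO A\simeq A$ and $\B_\cO\cO\simeq\one$. Corollary \ref{main} then identifies $A$ with the cobar construction $\Cobar_{\B\cO}\B_\cO A$; compare \cite{CH}.
\end{ex}

\begin{rmk}
The arity filtration need not converge under the hypotheses of Corollary \ref{main}. Take $\cV=\Sp$, let $A$ be the free $\cO$-algebra on $\mathbb{S}^1$, and let $M$ be the trivial module with $M(k)=\mathbb{S}^{-k}\otimes(\Sigma_k)_+$. Then $M$ is $0$-bounded, but the map from $\int_MA$ to the limit over the arity truncations of $M$ is $\bigoplus_k\mathbb{S}\to\prod_k\mathbb{S}$.
\end{rmk}

\end{document}
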